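\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\begin{center}
\large \bf Uniruled Galois covers of Fano fibre spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}\small
We show that for sufficiently twisted fibrations into divisorially
canonical Fano varieties every uniruled Galois rational cover,
whatever its group, comes from the base, provided that the
non-singular locus of a general fibre has no \'etale covers (which
is also necessary). If the twistedness is measured by the CM class,
nothing has to be assumed about the special fibres or the dimension
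of the base. For fibrations into hypersurfaces of index 1 we obtain
the asymptotically optimal constant in this condition. For
hypersurfaces of bidegree $(M,l)$ in $\PP^M\times\PP^m$ we find the
exact range of $l$ when $m$ is at most about $M^2/2$, and determine
it up to the factor $1+30/M^2$ for all $m$.

Bibliography: 30 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. Galois rational covers of fibre spaces.} The ground field
is $\CC$. A {\it Galois rational cover} is a dominant rational map
$X\dashrightarrow V$ for which $\CC(X)/\CC(V)$ is a finite Galois
extension. A {\it primitive Fano variety} is a factorial terminal
Fano variety $F$ of dimension at least 3 with
$\Pic F={\mathbb Z}K_F$. We write $\ct(F)\geqslant 1$, and call $F$
{\it divisorially canonical}, if all pairs $(F,\frac1nD)$ with
$D\in|-nK_F|$ are canonical. We write $\lct(F)\geqslant 1$ if they
are all log canonical.

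By a {\it Fano fibre space} we mean a surjective morphism
$\pi\colon V\to S$ of normal projective varieties, with $S$
non-singular, whose general fibre $F$ is a primitive Fano variety.
It is a {\it Fano-Mori fibre space} if, moreover, $V$ is factorial
and terminal, $\Pic V={\mathbb Z}K_V\oplus\pi^*\Pic S$, and each
scheme-theoretic fibre $F_s$ is a factorial terminal Fano variety of
Picard number 1. A Galois rational cover of $V$ is {\it pulled back
from the base} if $\CC(X)=\CC(V)\otimes_{\CC(S)}\CC(Z)$ for a Galois
rational cover $Z\dashrightarrow S$. In that case $Z$ is rationally
connected whenever $X$ is.

Pukhlikov proved that the group of a rationally connected Galois
rational cover of a divisorially canonical variety is perfect
\cite{P20,P21}. In \cite[Theorem 0.3]{P23} he showed that a
rationally connected {\it cyclic} cover of {\it prime degree} of a
Fano-Mori fibre space is pulled back from the base. That theorem
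assumes that the log canonical and mobile canonical thresholds of
every fibre are at least 1, that $V/S$ remains a Fano-Mori fibre
space after every birational base change (stability), that the
$K$-condition holds, and that

(T) for every family of irreducible curves $\overline C$ covering a
dense subset of $S$, no positive multiple of the numerical class
$-(K_V\cdot\pi^{-1}(\overline C))-F$ is effective.

Since all fibres are constrained, in the examples the dimension of
the base is bounded in terms of that of the fibre. Here we pass to
arbitrary finite groups, remove the assumptions on the special
fibres, and look for the optimal twistedness conditions.

{\bf Definition 0.1.} A Fano fibre space is {\it Galois rigid} if
every Galois rational cover $X\dashrightarrow V$ with $X$ uniruled
is pulled back from the base.\vspace{0.3cm}

{\bf 0.2. The general results.} The first theorem stays in the
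setting of \cite{P23}.

{\bf Theorem 0.1.} {\it Let $V/S$ be a Fano-Mori fibre space with
$\lct(F_s)\geqslant1$ for all $s\in S$ and $\ct(F)\geqslant1$ for a
general fibre $F$. If $\dim S\geqslant2$, assume {\rm (T)}. If
$\dim S=1$, assume that $-K_V$ is not big. Then

{\rm (a)} every uniruled Galois rational cover of $V$ with a
solvable group is pulled back from the base;

{\rm (b)} $V/S$ is Galois rigid if and only if the non-singular
locus of $F$ has no non-trivial connected finite \'etale covers.
This is so whenever $F$ is a local complete intersection.}

Stability is not needed, and for $\dim S\geqslant2$ neither is the
$K$-condition. Note that \cite{P23} applies its hypotheses to a
branch divisor $D\sim-nK_V+\pi^*Y$, which need not be mobile.
Proposition 2.1 there uses $\ct(F)\geqslant1$ (as assumed in the
abstract of that paper). Subsections 2.1 and 2.2 use the
pseudo-effectivity of $Y$ for an effective $D$, which for $\dim S=1$
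amounts to $-K_V$ not being big. With the hypotheses read in this
way, Theorem 0.1 contains \cite[Theorem 0.3]{P23}.

To dispense with the special fibres, we measure the twistedness
birationally. A {\it model} of $S$ is a birational morphism
$\lambda\colon S'\to S$ with $S'$ non-singular and projective.
K-semistable Fano varieties of dimension $d$ and anticanonical
degree $v$ have a projective good moduli space $\mathfrak M$, to
which the CM line bundle descends as an ample $\QQ$-line bundle
\cite{LXZ}. We normalize it so that its degree on a complete
one-parameter family ${\cal V}\to C$ of such varieties is
\begin{equation}\label{cm}
-\frac{(-K_{{\cal V}/C})^{d+1}}{(d+1)v}.
\end{equation}
Varieties with $\lct\geqslant1$ are K-semistable \cite{OS}, and so
are non-singular hypersurfaces of index 1 \cite{Fjt}. If the general
fibre of $V/S$ is K-semistable, then on a sufficiently high model
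the moduli map $S'\to\mathfrak M$ is a morphism. The pull back
$\Lambda$ of the normalized CM bundle is the {\it CM class} of
$V/S$. For $\theta>0$, the pseudo-effectivity of
$K_{S'}+\theta\Lambda$ does not depend on the choice of such a
model.

{\bf Theorem 0.2.} {\it For every $d\geqslant3$ there is
$\theta(d)>0$ with the following property. If the general fibre of a
Fano fibre space $V/S$ is divisorially canonical of dimension $d$
and $K_{S'}+\theta(d)\Lambda$ is pseudo-effective, then the claims
{\rm (a)} and {\rm (b)} of Theorem 0.1 hold.}\vspace{0.3cm}

{\bf 0.3. Fibrations into hypersurfaces.} For hypersurfaces the
constant can be found almost exactly, and divisorial canonicity is
not required.

{\bf Theorem 0.3.} {\it Let the general fibre of a Fano fibre space
$V/S$ be a non-singular hypersurface of degree $M$ in $\PP^M$, where
$M\geqslant15$. If
$$
K_{S'}+\Big(\frac12-\frac5{M-3}\Big)\Lambda
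$$
is pseudo-effective, then $V/S$ is Galois rigid. This becomes false
if the coefficient of $\Lambda$ is replaced by any number greater
than $\frac12+\frac1{2(M-1)}$.}

Set $k=k(M)=\frac12(M-6)(M-7)-5$. For $M\geqslant11$, by \cite{P15},
the space ${\cal F}$ of hypersurfaces of degree $M$ in $\PP^M$ has
an open subset ${\cal F}_{\rm reg}$ that consists of primitive Fano
varieties with $\lct\geqslant1$ and whose complement has codimension
at least $k\geqslant5$. We may take it invariant under projective
transformations. A general hypersurface is divisorially canonical
\cite{P05}.

For a general hypersurface of bidegree $(M,l)$ in
$\PP^M\times\PP^m$, the result of \cite[Subsection 0.4]{P23} on
cyclic covers requires $m<k$ and $l\geqslant\frac M{M-1}(m+1)$. We
improve on both inequalities, for all groups.

{\bf Theorem 0.4.} {\it Let $V\subset\PP^M\times\PP^m$ be a general
hypersurface of bidegree $(M,l)$, where $M\geqslant11$ and
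$m,l\geqslant1$.

{\rm (i)} If $l<\max(m+1,3)$, then $V$ has a rationally connected
double cover that is not pulled back from $\PP^m$.

{\rm (ii)} If $l\geqslant\max(m+1,3)$ and $m<k$, then $V/\PP^m$ is
Galois rigid.

{\rm (iii)} If $M\geqslant33$, $V$ is very general and
$l\geqslant(1+30/M^2)(m+1)$, then $V/\PP^m$ is Galois rigid, with no
restriction on $m$.}

The last theorem extends \cite[Example 0.1]{P23}, where
$\dim S<k$, $l\geqslant2$, and only non-perfect groups are excluded.

{\bf Theorem 0.5.} {\it Let $S$ be a non-singular divisorially
canonical primitive Fano variety of any dimension, embedded in a
projective space by $|-K_S|$. Let $V\subset\PP^M\times S$ be a
general divisor of bidegree $(M,l)$, where $M\geqslant11$ and
$l\geqslant1$. Then every rationally connected Galois rational cover
of $V$ is birational.}\vspace{0.3cm}

{\bf 0.4. The structure of the paper and general remarks.} In \S1 we
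reduce the problem to the pseudo-effectivity of $K_{S'}+J$, where
$J$ is the moduli divisor attached to the branch divisor. In \S2 we
compute $J$ where the fibres are good, and prove Theorems 0.1 and
0.5. In \S3 we bound $J$ from below by the CM class and prove
Theorem 0.2. Theorems 0.3 and 0.4 are proved in \S4 and \S5.

The division into cases by the fibre degree of the branch divisor
comes from \cite{P20,P21,P23}, and the way (T) is used comes from
\cite{P15,P23}. The proof of Proposition 1.2 follows the method of
\cite{FM}. The combination of semipositivity with basis type
divisors in \S3 is modelled on \cite{CP}. In \S4 we use the
infinitely near hyperplane of \cite{P05} and Zhuang's method
\cite{Zhu} of estimating thresholds by the colength of a multiplier
ideal. Standard facts about singularities of pairs are taken from
\cite{KM}, and inversion of adjunction from \cite{KM,Kaw}.

One would expect part (ii) of Theorem 0.4 to hold for all $m$. We do
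not prove this. For $m\geqslant k$ and $M\geqslant33$ the range
$m+1\leqslant l<(1+30/M^2)(m+1)$ remains open.

\section{The branch divisor}

In this section we turn the question about covers into a question
about divisorial classes on the models of the base.\vspace{0.3cm}

{\bf 1.1. The cover of a general fibre.} Call a primitive Fano
variety $F$ {\it admissible} if

(A1) every divisor in $|-K_F|$ is non-singular in codimension 1;

(A2) the pair $(F,\frac1nD)$ is canonical for every reduced
$D\sim-nK_F$ with $n\geqslant2$.

A divisorially canonical variety is admissible. Indeed, $F$ is
non-singular in codimension 2, and a divisor of multiplicity at
least 2 along a subvariety of codimension 2 gives a non-canonical
pair.

Let $V/S$ be a Fano fibre space with admissible general fibre $F$
(we allow $S$ to be a point). Let $X\dashrightarrow V$ be a Galois
rational cover with group $G$. Let $\overline X$ be the
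normalization of $V$ in $\CC(X)$ and $\overline X\to Z\to S$ the
Stein factorization. The group $G$ acts on $Z$ with quotient $S$;
let $G_0$ be the kernel of this action. A general fibre $Y$ of
$\overline X\to Z$ is a normal variety, and $Y\to F$ is a finite
Galois cover with group $G_0$. The original cover is pulled back
from the base exactly when $G_0=1$.

Let $D$ be the sum of the horizontal prime divisors on $V$ (those
that dominate $S$) over which $\overline X$ is ramified. Then
$D_F=D|_F$ is the reduced branch divisor of $Y\to F$. Write
$D_F\sim-nK_F$.

{\bf Proposition 1.1.} {\it If $n\leqslant1$, then $G_0$ is perfect.
If in addition the non-singular locus of $F$ has no non-trivial
connected finite \'etale covers, then $G_0=1$.}

{\bf Proof.} A quotient of $G_0$ of prime order $p$ gives an
extension $\CC(F)(\sqrt[p]u)$ with ${\rm div}(u)=aD_F+pB$, where we
take $a=0$ if $n=0$. If $n=1$, then $D_F$ is a prime divisor
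generating the class group ${\mathbb Z}$, so $p\,|\,a$. In both
cases ${\rm div}(u)=pB'$, and $B'\sim0$. Thus $u$ is a $p$-th power,
a contradiction. Hence $G_0$ is perfect.

For $n=0$ the second claim follows from purity of the branch locus.
Let $n=1$, and let $\Sigma\subset F$ be a surface cut out by general
very ample divisors. Both $\Sigma$ and the curve $\Sigma\cap D_F$
are non-singular, the latter by (A1). The preimage
$\Sigma_Y\subset Y$ is a normal irreducible surface. Near the curve,
the cover $\Sigma_Y\to\Sigma$ has the local analytic form
$(z,w)\mapsto(z^e,w)$, so the reduced preimage of the curve is
non-singular. It supports an ample divisor, so it is connected, and
hence irreducible.

Therefore only one prime divisor of $Y$ lies over $D_F$, and its
inertia group $I$ is a normal cyclic subgroup of $G_0$. The cover
$Y/I\to F$ is \'etale over the non-singular locus, hence trivial. So
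$G_0=I$ is both cyclic and perfect. Q.E.D.\vspace{0.3cm}

{\bf 1.2. The moduli divisor.} Now let $D$ be any reduced horizontal
divisor with $D_F\sim-nK_F$ and $n\geqslant2$. Set
$\Delta=\frac1nD$, so that $(F,\Delta_F)$ is a klt pair with
$K_F+\Delta_F\sim_\QQ0$. We recall the canonical bundle formula
\cite{Amb,Kol}.

Let $\tau\colon W\to S'$ be a normal projective birational model of
$\pi$ over a model $S'$. Let $\Omega$ be a $\QQ$-divisor on $W$, not
necessarily effective, such that $(W,\Omega)$ is crepant to
$(V,\Delta)$ over the generic point of $S$ and
$K_W+\Omega\sim_\QQ\tau^*P$. For a prime divisor $T\subset S'$ let
$t_T$ be the log canonical threshold of $\tau^*T$ with respect to
$(W,\Omega)$ over the generic point of $T$. The {\it moduli divisor}
is
$$
J=P-K_{S'}-\sum_T(1-t_T)T.
$$
It has the following properties.

(J1) The $\QQ$-linear equivalence class of $J$ depends only on $S'$
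and the generic fibre of $(V,\Delta)$. It is compatible with push
forward between models.

(J2) On every sufficiently high model $J$ is nef, and on all higher
models the moduli divisor is its pull back.

(J3) If $C\subset S'$ is a curve cut out by general very ample
divisors, then $(J\cdot C)$ is the degree of the moduli divisor of
the fibration restricted to $C$ (by Bertini's theorem and
adjunction). Over a curve, the moduli divisor commutes with finite
base change.

{\bf Proposition 1.2.} {\it Let $D$ be the branch divisor of
Subsection 1.1, and let $n\geqslant2$. If $K_{S'}+J$ is
pseudo-effective on all sufficiently high models, then $X$ is not
uniruled.}

{\bf Proof.} Take $X$ non-singular and projective, with a regular
action of $G$. Then $K_X$ is the pull back of
$K_{X/G}+\sum(1-1/e_i)B_i$, where the $B_i$ are the branch divisors
and $e_i\geqslant2$. Every component of $D$ that is divisorial on
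$X/G$ is among the $B_i$, and $1/n\leqslant1-1/e_i$. Let $V_1$ be a
common resolution of $V$ and $X/G$, and $\Delta_1$ the strict
transform of $\Delta$. It suffices to show that $K_{V_1}+\Delta_1$
is pseudo-effective, since then so is $K_X$.

By flattening \cite[Lemma 7.3]{Vie}, choose $\tau\colon W\to S'$
with $W$ non-singular and dominating $V_1$, such that every prime
divisor whose image in $S'$ has codimension at least 2 is
exceptional over $V_1$. Let $\Delta_W$ be the strict transform of
$\Delta$. By (A2),
$$
K_W+\Delta_W\sim_\QQ R+Q+\tau^*P,
$$
where $R$ is effective, horizontal and exceptional over $V$, and $Q$
is vertical. We adjust $P$ so that, for every prime divisor
$T\subset S'$, the least coefficient of $Q$ at the divisors mapping
onto $T$ is 0.

For $\Omega=\Delta_W-R-Q$ this gives $t_T\leqslant1$ for all $T$.
Hence $P\geqslant K_{S'}+J$ is pseudo-effective. The negative part
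of $Q$ is exceptional over $V_1$, so pushing forward to $V_1$ proves
the claim. Q.E.D.

{\bf Corollary 1.1.} {\it Assume that $F$ is admissible and that,
for every reduced horizontal $D$ with $n\geqslant2$, the class
$K_{S'}+J$ is pseudo-effective on all sufficiently high models. Then
the claims {\rm (a)} and {\rm (b)} of Theorem 0.1 hold.}

{\bf Proof.} For a uniruled cover we have $n\leqslant1$ by
Proposition 1.2. Proposition 1.1 now gives (a) and the ``if'' part
of (b).

Conversely, suppose that the non-singular locus of a general fibre
has a non-trivial connected finite \'etale cover. Then so does that
of the geometric generic fibre. This cover is defined over a finite
extension of $\CC(S)$. Let $\CC(X)$ be the Galois closure of its
function field over $\CC(V)$. Then $G_0\neq1$ and $D=0$. Thus $Y$ is
a terminal Fano variety and $X$ is uniruled, so $V/S$ is not Galois
rigid.

Finally, let $F$ be a local complete intersection. Its singular
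locus has codimension at least 3, so a finite \'etale cover of the
non-singular locus extends to an \'etale cover $Y\to F$
\cite[X, 3.4]{SGA2}. If $Y$ is connected, then
$\chi(\OO_Y)=\chi(\OO_F)=1$ by Kawamata-Viehweg vanishing, so the
degree is 1. Q.E.D.

\section{Fibres with log canonical threshold at least 1}

In this section we compute the moduli divisor over the locus of good
fibres and prove Theorems 0.1 and 0.5.\vspace{0.3cm}

{\bf 2.1. Computing the moduli divisor.} Let $U\subset S$ be a
non-empty open set over which $V$ is factorial, $\pi$ is flat, and
all fibres are factorial terminal Fano varieties with
$\lct\geqslant1$. Over $U$ write $D\sim-nK_V+\pi^*R$. For a model
$\lambda\colon S'\to S$ set $U'=\lambda^{-1}(U)$, and let
$\pi'\colon V'=V\times_SU'\to U'$ be the projection.

{\bf Proposition 2.1.} {\it On a sufficiently high model, the pull
back of $D$ to $V'$ is $D'+\pi'^*B$, where $B$ is a
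$\lambda$-exceptional divisor and $D'$ is an effective Cartier
divisor containing no fibre. With $R'=\lambda^*R-B$ we have}
$$
J|_{U'}\sim_\QQ\tfrac1nR'-\lambda^*K_S.
$$

{\bf Proof.} By Kawamata-Viehweg vanishing on the fibres, the sheaf
$\pi_*\OO_V(D)$ is locally free over $U$ and commutes with base
change. The divisor $D$ defines a section of it, whose zeros have
codimension at least 2 because $D$ is horizontal. Choose $S'$ so
that the ideal of these zeros becomes $\OO(-B)$. Dividing by the
equation of $B$ gives a nowhere vanishing section, which defines
$D'$.

The morphism $\pi'$ is flat with normal Gorenstein fibres. So $V'$
is normal and Gorenstein, and $K_{V'/U'}$ is the pull back of
$K_{V/S}$. Hence
$$
K_{V'}+\tfrac1nD'\sim_\QQ
\pi'^*\big(K_{S'}-\lambda^*K_S+\tfrac1nR'\big).
$$
Every fibre of $(V',\frac1nD')$ is a log canonical pair. Let $T$ be
a prime divisor on $U'$, and choose local coordinates at its general
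point, one of which defines $T$. Applying inversion of adjunction
successively to these coordinates, we see that
$(V',\frac1nD'+\pi'^*T)$ is log canonical over that point. So
$t_T=1$. Q.E.D.

Suppose in particular that $V\subset\PP^M\times S$ is a divisor of
class $Mh+R_0$, where $h$ is the hyperplane class of $\PP^M$ and
$R_0\in\Pic S$. Then $-K_V=h-\pi^*(K_S+R_0)$, and the proposition
reads
\begin{equation}\label{hyp}
D'\sim nh+\pi'^*L,\qquad
J|_{U'}\sim_\QQ\lambda^*R_0+\tfrac1nL
\end{equation}
for a divisor $L$, which we extend to $S'$.\vspace{0.3cm}

{\bf 2.2. Proof of Theorem 0.1.} The variety $V$ is Cohen-Macaulay
and $\pi$ is equidimensional, so $\pi$ is flat and we can take
$U=S$. Then $K_{S'}+J\sim_\QQ K_{S'/S}+\frac1nR'$. By Corollary 1.1
it is enough to show that $R'$ is pseudo-effective.

If $\dim S=1$ and $\deg R<0$, then $-nK_V\sim D-\pi^*R$ is big,
because $D$ is effective and relatively ample. This is excluded.

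Let $\dim S\geqslant2$, and suppose that $R'$ is not
pseudo-effective. By \cite{BDPP}, after passing to a higher model,
$(R'\cdot C)<0$ for a curve $C$ cut out by general very ample
divisors. Replacing one of their classes by a multiple, we get
$(R'\cdot C)\leqslant-n$. Set $\overline C=\lambda(C)$. The image in
$V$ of the effective cycle $(D'\cdot\pi'^{-1}(C))$ has the class
$$
-n(K_V\cdot\pi^{-1}(\overline C))+(R'\cdot C)F.
$$
After adding a non-negative multiple of $F$, this contradicts (T).
Q.E.D.\vspace{0.3cm}

{\bf 2.3. Proof of Theorem 0.5.} The variety $V$ is non-singular,
and by the Lefschetz theorem $D\sim nh-b\pi^*K_S$. Intersecting with
a general curve in a fibre of $V\to\PP^M$ gives $b\geqslant0$.
Outside a subset of $S$ of codimension at least 5, the fibres of
$\pi$ lie in ${\cal F}_{\rm reg}$. So (\ref{hyp}) gives
$\lambda_*J\sim_\QQ-(l+b/n)K_S$.

Take a model on which $J$ is nef. For an ample $\QQ$-divisor $A$,
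choose an effective $\Theta\sim_\QQ J+A$ with no
$\lambda$-exceptional components. Then
$\lambda_*\Theta\sim_\QQ-cK_S$ with $c\geqslant1$. Since
$\ct(S)\geqslant1$, the class $K_{S'}+\frac1c\Theta$ is effective.
Letting $A\to0$, we find that $K_{S'}+J$ is pseudo-effective.

By Corollary 1.1, a rationally connected Galois rational cover of
$V$ is pulled back from a rationally connected Galois rational cover
of $S$. The latter is trivial by the same corollary, applied to the
map from $S$ to a point. Q.E.D.

\section{The CM class}

In this section we estimate the moduli divisor with no information
about the special fibres, and prove Theorem 0.2.\vspace{0.3cm}

{\bf 3.1. The main estimate.} We use two known facts.

(P) Let $\tau\colon W\to C$ be a surjective morphism from a
projective variety onto a non-singular curve, $(W,\Omega)$ a log
canonical pair with $\Omega\geqslant0$, and $q(K_W+\Omega)$ Cartier.
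Then $\tau_*\OO(q(K_{W/C}+\Omega))$ is nef
\cite[Theorem 1.1]{Fuj}.

(K) Let $F$ be K-semistable and $\varepsilon>0$. For all
sufficiently large and divisible $q$ and every basis $s_1,\dots,s_N$
of $H^0(F,-qK_F)$, the pair
$(F,\frac{1-\varepsilon}{qN}\sum{\rm div}\,s_i)$ is log canonical
\cite{FO,BJ}.

{\bf Proposition 3.1.} {\it In the notation of Subsection 1.2,
assume that a general fibre $F$ is K-semistable and that
$(F,\gamma\Delta_F)$ is log canonical, where $\gamma>1$ is rational.
Then on a sufficiently high model the class
$J-(1-\frac1\gamma)\Lambda$ is pseudo-effective.}

{\bf Proof.} By \cite{BDPP}, (J2) and (J3), we may assume that the
base is a curve $C$, and we are free to make finite base changes. By
the properness of K-moduli \cite{LXZ} and (J1), we may then replace
$V$ by a $\QQ$-Gorenstein family $\pi\colon{\cal V}\to C$ all of
whose fibres are K-semistable Fano varieties. Let $\Delta$ be the
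closure of the boundary on the generic fibre. The fibres are reduced
and irreducible, so $K_{{\cal V}/C}+\Delta$ is $\QQ$-linearly
equivalent to the pull back of a divisor on $C$. Let $p$ be its
degree.

By semistable reduction, after another base change there is a
resolution $\mu\colon W\to{\cal V}$ with the following property:
every fibre of $\tau=\pi\mu$ is reduced, and its union with the
exceptional locus and the strict transform of $\Delta$ is a simple
normal crossing divisor. For a component $E$ of a fibre of $\tau$,
let $a(E)$ be its discrepancy over ${\cal V}$. Then
$$
\deg J=p-\sum_{o\in C}c_o,\qquad
c_o=\max_{E\subset\tau^{-1}(o)}\big(\ord_E\Delta-a(E)\big).
$$

The class $L=K_{{\cal V}/C}+\gamma\Delta
\equiv-(\gamma-1)K_{{\cal V}/C}+\gamma pF$ is relatively ample. For
large and divisible $q$ let ${\cal E}_q=\pi_*\OO(qL)$, and let $N_q$
be its rank. By Riemann-Roch and (\ref{cm}),
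\begin{equation}\label{rr}
\lim_{q\to\infty}\frac{\deg{\cal E}_q}{qN_q}
=\frac{L^{d+1}}{(d+1)(L^d\cdot F)}
=\gamma p-(\gamma-1)\deg\Lambda .
\end{equation}

Write $\mu^*L=K_{W/C}+\Omega^+-\Omega^-+\Omega^v$, where
$\Omega^\pm$ are effective and horizontal with no common components,
and $\Omega^v$ is vertical. The divisors $\Omega^-$ and $\Omega^v$
are exceptional, and $(W,\Omega^+)$ is log canonical. So
${\cal G}_q=\tau_*\OO(q(K_{W/C}+\Omega^+))$ is a subsheaf of full
rank in ${\cal E}_q$, and $\deg{\cal G}_q\geqslant0$ by (P). Its
local sections $s$ satisfy
\begin{equation}\label{van}
\ord_Es\geqslant q\big(\gamma\ord_E\Delta-a(E)\big)
\end{equation}
for all vertical $E$.

Fix $o\in C$, a local parameter $t$ at $o$, and a component $E$
computing $c_o$. Choose a basis $s_i$ of ${\cal E}_q$ at $o$ such
that the sections $t^{e_i}s_i$ form a basis of ${\cal G}_q$. Set
$$
\Theta=\frac1{q(\gamma-1)N_q}\sum_i{\rm div}\,s_i .
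$$
The $s_i$ restrict to a basis of the sections of
$-q(\gamma-1)K_{{\cal V}_o}$. By (K) and inversion of adjunction,
$({\cal V},{\cal V}_o+(1-\varepsilon)\Theta)$ is log canonical near
${\cal V}_o$ for large $q$. As $\ord_Et=1$, this gives
$(1-\varepsilon)\ord_E\Theta\leqslant a(E)$. Summing (\ref{van})
over the sections $t^{e_i}s_i$, we get
$$
\frac{\sum e_i}{qN_q}\geqslant
\gamma\ord_E\Delta-a(E)-\frac{\gamma-1}{1-\varepsilon}\,a(E).
$$
The right hand side tends to $\gamma c_o$ as $\varepsilon\to0$, and
$\sum e_i$ is the length of ${\cal E}_q/{\cal G}_q$ at $o$. So
$\deg{\cal G}_q\geqslant0$ and (\ref{rr}) yield
$$
\gamma p-(\gamma-1)\deg\Lambda\geqslant\gamma\sum_oc_o,
$$
that is, $\gamma\deg J\geqslant(\gamma-1)\deg\Lambda$.
Q.E.D.\vspace{0.3cm}

{\bf 3.2. Proof of Theorem 0.2.} We use two theorems of Birkar
\cite{Bir}. First, terminal Fano varieties of dimension $d$ are
bounded. So $F$ has a very ample divisor $A$ with $A+K_F$ ample and
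$A^d$ bounded in terms of $d$. Second, let $(F,B)$ be an
$\epsilon$-log canonical pair, $B'\geqslant0$, and let $A-B$ and
$A-B'$ be ample. Then $(F,B+tB')$ is log canonical for some $t>0$
that depends only on $d$, $\epsilon$ and the bound for $A^d$.

The pair $(F,\Delta_F)$ is canonical with coefficients at most
$\frac12$, hence $\frac12$-log canonical. Taking $B=B'=\Delta_F$, we
obtain a rational $\gamma=\gamma(d)>1$ such that
$(F,\gamma\Delta_F)$ is log canonical for every $D$. Set
$\theta(d)=1-1/\gamma$, and apply Proposition 3.1 and Corollary 1.1.
Q.E.D.

\section{Reduced divisors on hypersurfaces}

In this section we show that for hypersurfaces $\gamma$ can be taken
close to 2, compute the CM class, and prove Theorem 0.3. In
Subsections 4.1 and 4.2, $F=\{f=0\}\subset\PP^M$ is a non-singular
hypersurface of degree $M\geqslant15$ and dimension $d=M-1$, and
$D\sim nh$ is a reduced divisor on $F$ with
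$n\geqslant2$.\vspace{0.3cm}

{\bf 4.1. Singularities along threefolds.} We first bound the
dimension of the locus where $D$ is very singular.

{\bf Proposition 4.1.} {\it Let $Z\subset F$ be an irreducible
threefold. Then $\mu=\mult_ZD\leqslant n$, and for $0<c<2/n$ the
pair $(F,cD)$ is klt at the general point of $Z$.}

{\bf Proof.} Let $\widetilde Z\to Z$ be a resolution and ${\cal T}$
the pull back of the tangent bundle $T_F$. The partial derivatives
of $f$ define a finite morphism on $F$. So for general
$p_1,p_2\in\CC^{M+1}$ the equations
$\partial_{p_1}f=\partial_{p_2}f=0$ define a non-singular
irreducible curve $\Gamma\subset\widetilde Z$ with
$(h\cdot\Gamma)>0$. Along $\Gamma$ the fields $\partial_{p_i}$ are
tangent to $F$, and the Euler sequence gives a map
\begin{equation}\label{polar}
\OO_\Gamma(h)^{\oplus2}\to{\cal T}|_\Gamma .
\end{equation}
For a general triple $(z,p_1,p_2)$ with $z\in\Gamma$, the point $z$
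is general in $\widetilde Z$, and the two vectors given by
(\ref{polar}) are general in ${\cal T}_z$.

The leading term of the equation of $D$ is a non-zero section of
${\rm Sym}^\mu{\cal T}^*\otimes\OO(nh)$. Evaluating it on the first
vector gives a non-zero section of $\OO_\Gamma((n-\mu)h)$. Hence
$\mu\leqslant n$. (This is also a special case of
\cite[Proposition 5]{P02}.)

Suppose that $(F,cD)$ is not klt along $Z$. Let $z\in Z$ be general,
and let $F^+\to F$ be its blow up, with exceptional divisor $E_z$.
The crepant pull back of $cD$ is $cD^++(c\mu-1)E_z$, where $D^+$ is
the strict transform. All its coefficients are less than 1.

Let $\Sigma$ be a general surface linear section of $F$ through $z$.
Then $D|_\Sigma$ is reduced, and $(\Sigma,cD|_\Sigma)$ is not klt at
$z$ by inversion of adjunction. On the strict transform $\Sigma^+$,
the non-klt locus over $z$ is therefore finite and non-empty. By the
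connectedness principle it is a single point. By Bertini's theorem,
the non-klt locus on $F^+$ then meets a general line of $E_z$ in
exactly one point. So it contains exactly one hypersurface of $E_z$,
and this is a hyperplane. After blowing up $\widetilde Z$, these
hyperplanes form a subbundle ${\cal T}'\subset{\cal T}$ whose
quotient is a line bundle ${\cal N}$.

Let $\beta\colon P\to F\times\widetilde Z$ be the blow up of the
graph of $\widetilde Z\to F$. Its exceptional divisor $E$ is the
bundle of lines in ${\cal T}$, and $\xi=E|_E$ is the class of the
tautological subbundle. Let $\Xi\subset E$ be the bundle of lines in
${\cal T}'$. It has codimension 2 in $P$. Set
$\Delta_P=c\beta^*(D\times\widetilde Z)-E$. The pair $(P,\Delta_P)$
is not klt along $\Xi$.

Decrease $c$ until this pair is log canonical, but not klt, at the
generic point of $\Xi$. Then $c\mu\geqslant1$, since otherwise
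$(F,cD)$ would be klt at $z$. So $\Delta_P$ is effective with
coefficients less than 1, and $\Xi$ is a log canonical centre. By
subadjunction \cite[Theorem 1.2]{FH}, the class
$(K_P+\Delta_P)|_\Xi-K_\Xi$ is the sum of an effective divisor and
the push forward of a nef one, so it is pseudo-effective. Omitting
pull backs, we have
$$
(K_P+\Delta_P)|_\Xi=K_F+K_{\widetilde Z}+cnh+(d-2)\xi,\qquad
K_\Xi=K_F+K_{\widetilde Z}+{\cal N}+(d-1)\xi .
$$
Thus $cnh-{\cal N}-\xi$ is pseudo-effective on $\Xi$.

The map $\OO_\Gamma(h)^{\oplus2}\to{\cal N}|_\Gamma$ induced by
(\ref{polar}) is non-zero. Its kernel is a line bundle of degree at
least $((2h-{\cal N})\cdot\Gamma)$, which maps non-trivially to
${\cal T}'|_\Gamma$. The saturation of its image defines a lift of
$\Gamma$ to $\Xi$ with
$((\xi+{\cal N})\cdot\Gamma)\geqslant2(h\cdot\Gamma)$. These lifts
cover a dense subset of $\Xi$. Therefore
$$
0\leqslant((cnh-{\cal N}-\xi)\cdot\Gamma)
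\leqslant(cn-2)(h\cdot\Gamma)<0,
$$
a contradiction. Q.E.D.\vspace{0.3cm}

{\bf 4.2. The log canonical threshold.} Set $r=M-3$, and define
$\gamma$ by $\frac1\gamma=\frac12+\frac5r$.

{\bf Proposition 4.2.} {\it The pair $(F,\frac\gamma nD)$ is log
canonical, and $F$ is admissible.}

{\bf Proof.} Fix $z\in F$ and a rational $c$ with $0<c<2/n$. Let $Y$
be the section of $F$ by two general hyperplanes through $z$. It is
non-singular of dimension $r$, and $K_Y=h$. By Proposition 4.1 and
Bertini's theorem, the multiplier ideal ${\cal J}$ of $(Y,cD|_Y)$
defines a finite scheme. Nadel vanishing gives
$H^1(Y,{\cal J}(3h))=0$. So the colength of ${\cal J}$ is at most
$h^0(Y,3h)=\binom{r+4}3$.

We claim that $\lct_z({\cal J})\geqslant r/10$. We may assume that
${\cal J}_z$ is a proper ideal. Degenerate it to a monomial ideal
$\mathfrak b$ of the same colength; this does not increase the
threshold. By \cite{How} there are weights
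$0\leqslant w_1\leqslant\dots\leqslant w_r$ with sum 1, such that
every monomial in $\mathfrak b$ has weight at least
$1/\lct(\mathfrak b)$.

Put $q=[r/2]+1$, so that $w_q\leqslant1/(r-q+1)\leqslant2/r$. The
number of monomials of degree at most 5 in the first $q$ variables
is
$$
\binom{q+5}5>\binom{2q+3}3\geqslant\binom{r+4}3 .
$$
(The first inequality holds for $q=6$, and the ratio of its two
sides increases with $q$.) So one of these monomials lies in
$\mathfrak b$. Its weight is at most $10/r$, which proves the claim.

Let $E$ be a divisor over $Y$ whose centre contains $z$, and $A(E)$
its log discrepancy. Then
$$
c\ord_ED|_Y<A(E)+\ord_E{\cal J}\leqslant(1+10/r)A(E).
$$
By inversion of adjunction $(F,\frac c{1+10/r}D)$ is klt at $z$.
Letting $c\to2/n$ gives the first assertion.

Hyperplane sections of $F$ have isolated singularities, so (A1)
holds. To check (A2), let $E$ be an exceptional divisor over $F$. If
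its centre has dimension at least 3, then $\frac1nD$ has
multiplicity at most 1 at the general point of the centre, by
Proposition 4.1. So the pair is canonical there. Otherwise
$A(E)\geqslant r$. As $(1-\frac1\gamma)r=\frac12(M-13)\geqslant1$,
we get $\frac1n\ord_ED\leqslant A(E)/\gamma\leqslant A(E)-1$. Q.E.D.

Propositions 4.2 and 3.1 together with Corollary 1.1 prove the first
claim of Theorem 0.3.\vspace{0.3cm}

{\bf 4.3. The CM class of a general hypersurface fibration.} Let
${\cal L}$ be a vector bundle of rank $M+1$ on $S$, and let
$R\in\Pic S$ be such that ${\rm Sym}^M{\cal L}\otimes\OO(R)$ is
globally generated. A general section $f$ of this bundle defines a
Fano fibre space $V\subset\PP({\cal L})$. Let ${\cal Z}\subset S$ be
the set of points whose fibres are not in ${\cal F}_{\rm reg}$. Set
$\delta=1-M^{-2}$ and $R_0=R+\frac M{M+1}\det{\cal L}$.

{\bf Proposition 4.3.} {\it The set ${\cal Z}$ has codimension at
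least $k$, and the following class is effective:}
$$
\Lambda-\delta\Big(\lambda^*R_0-\frac1{k-1}K_{S'/S}\Big).
$$

{\bf Proof.} Let ${\mathbb A}$ be the vector space of forms of
degree $M$, and ${\cal B}\subset{\mathbb A}$ the cone over
${\cal F}\setminus{\cal F}_{\rm reg}$. The moduli map is regular on
${\cal F}_{\rm reg}$, which contains a general pencil. For such a
pencil $(-K_{{\cal V}/\PP^1})^M=(h-F)^M=1-M^2$, so the number
(\ref{cm}) equals $\delta$.

Hence, for divisible $q$, the sections of $q$ times the CM bundle on
$\mathfrak M$ pull back to ${\rm SL}_{M+1}$-invariant forms of
degree $e=q\delta$ on ${\mathbb A}$. They generate an ideal
$\mathfrak a$ whose zeros lie in ${\cal B}$. By
\cite[Theorem 0.2]{dFEM}, an ideal generated by forms of degree $e$
whose zero set has codimension at least $k$ has log canonical
threshold at least $k/e$.

In a local trivialization, the evaluation map $(f,s)\mapsto
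f(s)\in{\mathbb A}$ is smooth. So by Bertini's theorem, for general
$f$ the set ${\cal Z}=f^{-1}({\cal B})$ has codimension at least
$k$, and the pulled back ideal $\mathfrak a_f$ has threshold at
least $k/e$. An invariant of degree $e$ evaluated at $f$ is a
section of $eR_0$. Thus
$$
q\Lambda\sim e\lambda^*R_0-\sum_T\ord_T(\mathfrak a_f)\,T .
$$
A divisor $T$ over ${\cal Z}$ has discrepancy $a_T\geqslant k-1$, so
$\ord_T\mathfrak a_f\leqslant e(a_T+1)/k\leqslant ea_T/(k-1)$.
Q.E.D.\vspace{0.3cm}

{\bf 4.4. Sharpness of the constant.} Take $S=\PP^m$ with hyperplane
class $H$, take $R=0$, and let
${\cal L}=\OO(m)^{\oplus2}\oplus\OO^{\oplus(M-1)}$. In the equation
$f(x_0,\dots,x_M;y)$, the coefficient of a monomial of degree $i$ in
$x_0,x_1$ is then a general form of degree $im$ in $y$.

Consider the rational function $u=x_1/x_0$ on $V$. Its general level
set is birational to the hypersurface
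$$
\{f(1,u,x_2,\dots,x_M;y)=0\}\subset\PP(1^{m+1},m^{M-1})
$$
of degree $mM$, where the $y_j$ have weight 1 and the $x_i$ have
weight $m$. This hypersurface is general in its linear system, hence
klt, and its anticanonical sheaf is $\OO(1)$. So it is rationally
connected \cite{Zha}. By \cite{GHS}, the double cover of $V$ given
by $\sqrt u$ is rationally connected. On a general fibre of $\pi$ it
is branched over $x_0x_1=0$, so it is not pulled back from the base.

On the other hand, $\delta R_0=2m(1-\frac1M)H$. Let
$\theta>\frac M{2(M-1)}$. By Proposition 4.3 the class
$K_{S'}+\theta\Lambda$ is pseudo-effective for $m\gg0$. (Since
$\Lambda$ is effective, it suffices to check this for
$\theta\leqslant1$.) Q.E.D. for Theorem 0.3.

\section{Hypersurfaces in $\PP^M\times\PP^m$}

In this section we prove Theorem 0.4. We run the minimal model
program on the base, with the divisors lying over the bad locus
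included in the boundary. They cannot be horizontal on the resulting
Mori fibre space, because the bad locus contains no rational curves.

Write $V=\{f(x,y)=0\}$. Let $H$ denote the hyperplane class of
$\PP^m$ and its pull backs. As before, ${\cal Z}\subset\PP^m$ is the
set of points $y$ with $f(\cdot,y)\in{\cal B}$. It is empty if
$m<k$.\vspace{0.3cm}

{\bf 5.1. Proof of (i).} If $l\leqslant m$, the general fibre of
$V\to\PP^M$ is a non-singular Fano hypersurface or a point. By
\cite{GHS}, the double cover given by $\sqrt{x_1/x_0}$ is rationally
connected. It is ramified on a general fibre of $\pi$.

The remaining case is $m=1$, $l=2$. Here $f=f_0+f_1t+f_2t^2$, where
$t$ is a coordinate on $\PP^1$. The involution of the double cover
$V\to\PP^M$ takes $t$ to $t'=f_0/(tf_2)$. So $\CC(V)(\sqrt{t'})$ is
isomorphic to $\CC(V)(\sqrt t)$, which is the function field of a
rationally connected variety. On a general fibre of $\pi$ the
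function $t'$ has a simple zero along $f_0=0$, so this cover is not
pulled back from the base. Q.E.D.\vspace{0.3cm}

{\bf 5.2. Rational curves in the bad locus.} The next lemma is the
only place where $V$ has to be very general.

{\bf Lemma 5.1.} {\it If $l\geqslant m+1$ and $f$ is very general,
then ${\cal Z}$ contains no rational curves.}

{\bf Proof.} We may assume that $m\geqslant k$. For each
$j\geqslant1$, the forms $f$ for which ${\cal Z}$ contains the image
of a stable map of genus 0 and degree $j$ form a closed set, since
the space of stable maps is proper. So it is enough to find one $f$
with the required property.

Choose a two-dimensional subspace
$\langle g_1,g_2\rangle\subset{\mathbb A}$ meeting ${\cal B}$ only
at 0. Set $f=a_1(y)g_1(x)+a_2(y)g_2(x)$, where $a_1,a_2$ are very
general forms of degree $l$. Then ${\cal Z}=\{a_1=a_2=0\}$. By
\cite{Ein}, all subvarieties of a very general complete intersection
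in $\PP^m$ whose degrees add up to at least $2m+1$ are of general
type. Q.E.D.\vspace{0.3cm}

{\bf 5.3. The minimal model program on the base.} Assume that
${\cal Z}$ contains no rational curves. Fix a reduced horizontal
divisor $D$ with $n\geqslant2$. Take a sufficiently high model
$\lambda\colon S'\to\PP^m$ on which $E=\lambda^{-1}({\cal Z})$ is a
reduced simple normal crossing divisor. Over $U'=S'\setminus E$ we
have (\ref{hyp}) with $R_0=lH$. Set ${\cal K}=K_{S'/\PP^m}$.

{\bf Proposition 5.1.} {\it Let $s\in(0,1]$ and $t$ be rational
numbers such that $sl+t\geqslant m+1$ and $N=sJ+(t-2)H$ is nef. Then
$P=K_{S'}+E+sJ+tH$ is pseudo-effective.}

{\bf Proof.} Assume the contrary, and choose an ample $\QQ$-divisor
$A$ such that $P+A$ is not pseudo-effective.

{\it Step 1: a Mori fibre space.} Let
$\Theta=\Theta_0+\frac12(H_1+\dots+H_4)$, where
$\Theta_0\sim_\QQ N+A$ is general with small coefficients and the
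$H_i$ are pull backs of general hyperplanes. Then $(S',E+\Theta)$ is
dlt, and its log canonical class is $P+A$. Since $\Theta_0$ is
ample, the boundary is $\QQ$-linearly equivalent to a klt one. By
\cite{BCHM}, a $(P+A)$-minimal model program
$\psi\colon S'\dashrightarrow\overline S$ ends with a Mori fibre
space $\overline S\to B$.

We denote push forwards to $\overline S$ by a bar, and a general
fibre of $\overline S\to B$ by $\Phi$. The variety $\overline S$ is
$\QQ$-factorial, $(\overline S,\overline E+\overline\Theta)$ is dlt,
and $(\overline S,\overline\Theta)$ is klt. The relative Picard
number is 1, so effective divisors are nef over $B$, while
$\overline H$ and $-\overline P$ are ample over $B$. The map
$\psi^{-1}$ is an open embedding on an open set $\overline S^\circ$
whose complement has codimension at least 2.

If $\Phi$ were a curve, it would lie in $\overline S^\circ$, and we
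would have
$((K_{\overline S}+\overline E+\overline\Theta)\cdot\Phi)
\geqslant-2+2(\overline H\cdot\Phi)\geqslant0$. So
$\dim\Phi\geqslant2$.

The divisors $H_i$ are big, so $\psi$ does not contract them. Let
Bs be the base locus of the linear system $\psi_*|H|$. Outside Bs
the map $\varphi=\lambda\psi^{-1}$ to $\PP^m$ is regular. We claim
that Bs has codimension at least 3. At the general point of a
component of codimension 2, the variety $\overline S$ has a quotient
singularity. On the local non-singular cover, \'etale in codimension
1, the divisor $\frac12\sum\overline H_i$ would have multiplicity at
least 2 along that component. This is impossible for a klt pair.

{\it Step 2: $\overline E$ does not meet $\Phi$.} Suppose that a
component $\overline T$ of $\overline E$ dominates $B$. The pair
$(\overline S,\overline T)$ is plt, and
$-(K_{\overline S}+\overline T)$ is ample over $B$. By adjunction, a
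component $T_\Phi$ of $\overline T\cap\Phi$ carries a klt log Fano
structure. So it is rationally connected \cite{Zha}.

The set Bs meets $T_\Phi$ in codimension at least 2. Hence $T_\Phi$
contains a complete curve disjoint from Bs, and $\overline H$ is
positive on it. So $\varphi|_{T_\Phi}$ is not constant. Its image
lies in ${\cal Z}$, which therefore contains a rational curve. This
is a contradiction.

{\it Step 3: test curves.} Let $\Sigma\subset\Phi$ be a surface cut
out by general very ample divisors. It has quotient singularities
and is disjoint from Bs and $\overline E$. The set
$Q=\Sigma\setminus\overline S^\circ$ is finite, and we identify
$\Sigma^\circ=\Sigma\setminus Q$ with a surface in $U'$. For a
general point $x\in\PP^M$ set
$$
\Gamma_x=\{z\in\Sigma\ |\ f(x,\varphi(z))=0\}
\sim l\overline H|_\Sigma .
$$
The base points of this family lie in $Q$. For general
$p,x\in\PP^M$ let
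$e=\sum_{z\in Q}(\Gamma_p\cdot\Gamma_x)_z\geqslant0$. We will show
that
\begin{equation}\label{two}
(\overline L\cdot\Gamma_x)\geqslant-ne,\qquad
(\overline{\cal K}\cdot\Gamma_x)\geqslant e .
\end{equation}
By (\ref{hyp}), up to components of $E$ we have
$P\sim_\QQ{\cal K}+(sl+t-m-1)H+\frac snL$. So (\ref{two}) gives
$(\overline P\cdot\Gamma_x)\geqslant(1-s)e\geqslant0$. This
contradicts the relative ampleness of $-\overline P$, and it remains
to prove (\ref{two}).

{\it Step 4: the first inequality.} Choose coordinates with
$p=(0:\dots:0:1)$. The coefficient $a=f(p,y)$ of $x_M^M$ in $f$ is
then the equation of $\Gamma_p$. Locally on $\Sigma^\circ$, the
divisor $D'$ is cut out by a form $g$ of degree $n$ in $x$ whose
coefficients are sections of $L$. This form is unique modulo $f$.

Let $g_0$ be the remainder of $a^ng$ on division by $f$ with respect
to $x_M$. The division takes at most $n$ steps, so $g_0$ is regular,
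and it does not depend on the choice of $g$. Hence $g_0$ is a form
in $x$ with coefficients in $H^0(\Sigma^\circ,L+nlH)$.

The part of $D'$ over $\Sigma^\circ$ has dimension $M$, so its fibre
over a general $x\in\PP^M$ is finite. Thus $g(x,\cdot)$ vanishes
identically on no component of $\Gamma_x$. On
$\Gamma_x\cap\Sigma^\circ$ we have $g_0(x,\cdot)=a^ng(x,\cdot)$. So
the closure in $\Sigma$ of the divisor of $g_0(x,\cdot)$ is
effective and has no common component with $\Gamma_x$. Counting only
the intersections outside $Q$, we get
$$
((\overline L+nl\overline H)\cdot\Gamma_x)\geqslant
n\big((\Gamma_p\cdot\Gamma_x)-e\big)
=nl(\overline H\cdot\Gamma_x)-ne .
$$

{\it Step 5: the second inequality.} Let $I$ be the ideal on $\PP^m$
generated by the coefficients of $f$ as a form in $x$. Its zero
scheme is empty or non-singular of codimension $\binom{2M}M$, so
$(\PP^m,I^3)$ is log canonical. Outside Bs we have
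$K_{\overline S}-\overline{\cal K}=\varphi^*K_{\PP^m}$. By Bertini's
theorem, $\Sigma$ with the divisor $-\overline{\cal K}|_\Sigma$ and
the ideal $I^3\OO_\Sigma$ is therefore log canonical.

Since $\overline{\cal K}$ is effective and contains no component of
$\Gamma_x$, it suffices to prove that
$(\overline{\cal K}\cdot\Gamma_x)_z\geqslant
(\Gamma_p\cdot\Gamma_x)_z$ for each $z\in Q$. Passing to the local
non-singular cover, we may assume that $\Sigma$ is non-singular at
$z$. Blow up the base points of $I$ over $z$, including the
infinitely near ones, until $I$ becomes principal.

Every centre is a base point, so each exceptional curve $C$ has
discrepancy $a(C)$ with $1\leqslant a(C)\leqslant\ord_CI$. Log
canonicity gives
$$
a(C)+1+\ord_C\overline{\cal K}\geqslant3\ord_CI,
$$
whence $\ord_C\overline{\cal K}\geqslant\ord_CI$. For general $p$
and $x$ we have $\ord_C\Gamma_p=\ord_CI$, and the strict transforms
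$\widetilde\Gamma_p$ and $\widetilde\Gamma_x$ are disjoint over $z$.
Therefore
$$
(\overline{\cal K}\cdot\Gamma_x)_z\geqslant
\sum_C\ord_CI\cdot(C\cdot\widetilde\Gamma_x)
=(\Gamma_p\cdot\Gamma_x)_z .
$$
Q.E.D. for the proposition.\vspace{0.3cm}

{\bf 5.4. Proof of (ii) and (iii).} A general fibre of $V/\PP^m$ is
non-singular and divisorially canonical. By Corollary 1.1 we have to
show that $K_{S'}+J$ is pseudo-effective.

In the case (ii) we have $E=0$. For every curve $C\subset S'$, the
restriction of $D'$ to $\pi'^{-1}(C)$ is effective. Since $h$ is
nef,
$$
0\leqslant(D'\cdot h^{M-1}\cdot\pi'^{-1}(C))
=nl(H\cdot C)+M(L\cdot C).
$$
By (\ref{hyp}), the class $J-l(1-\frac1M)H$ is nef. As
$l\geqslant3$, so is $J-2H$. Proposition 5.1 with $s=1$ and $t=0$
proves (ii).

In the case (iii) we may assume, by (ii), that $m\geqslant k$. By
Lemma 5.1 and (J2), Proposition 5.1 applies with $t=2$ and
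$s=(m-1)/l$. So $K_{S'}+E+sJ+2H$ is pseudo-effective.

Suppose that $K_{S'}+J$ is not pseudo-effective. Then there is a
real curve class $C$, non-negative on all pseudo-effective divisors,
with $((K_{S'}+J)\cdot C)<0$. As $H$ is big, we may normalize it by
$(H\cdot C)=1$. Then $({\cal K}\cdot C)<m+1$. Since ${\cal Z}$ has
codimension at least $k$, we have $(k-1)E\leqslant{\cal K}$.
Comparing the two divisorial classes on $C$, we get
$$
(1-s)(J\cdot C)<(E\cdot C)+2\leqslant\frac{3(m+1)}{k-1}.
$$

For $M\geqslant33$ we have $\frac12-\frac5{M-3}\geqslant\frac13$. So
Propositions 3.1, 4.2 and 4.3 give
$$
(J\cdot C)\geqslant\frac\delta3\Big(l-\frac{m+1}{k-1}\Big)
\geqslant\frac{\delta\,l\,(k-2)}{3(k-1)} .
$$
As $(1-s)l=l-m+1$, these two inequalities imply
$$
(l-m+1)\,\delta\,(k-2)<9(m+1).
$$
The ratio $\delta(k-2)/M^2$ increases with $M$, and it exceeds
$\frac3{10}$ for $M=33$, where $k=346$. Hence
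$l-m+1<30(m+1)/M^2$, contrary to the assumption on $l$.

Q.E.D. for Theorem 0.4.

\begin{thebibliography}{99}\small

\bibitem{Amb} Ambro F., Shokurov's boundary property. J.
Differential Geom. {\bf 67} (2004).

\bibitem{Bir} Birkar C., Singularities of linear systems and
boundedness of Fano varieties. Ann. of Math. {\bf 193} (2021).

\bibitem{BCHM} Birkar C., Cascini P., Hacon C., McKernan J.,
Existence of minimal models for varieties of log general type. J.
Amer. Math. Soc. {\bf 23} (2010).

\bibitem{BJ} Blum H., Jonsson M., Thresholds, valuations, and
K-stability. Adv. Math. {\bf 365} (2020).

\bibitem{BDPP} Boucksom S., Demailly J.-P., P\u aun M., Peternell
T., The pseudo-effective cone of a compact K\"ahler manifold and
varieties of negative Kodaira dimension. J. Algebraic Geom. {\bf 22}
(2013).

\bibitem{CP} Codogni G., Patakfalvi Zs., Positivity of the CM line
bundle for families of K-stable klt Fano varieties. Invent. Math.
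{\bf 223} (2021).

\bibitem{dFEM} de Fernex T., Ein L., Musta\c t\u a M., Bounds for
log canonical thresholds with applications to birational rigidity.
Math. Res. Lett. {\bf 10} (2003).

\bibitem{Ein} Ein L., Subvarieties of generic complete
intersections. Invent. Math. {\bf 94} (1988).

\bibitem{Fuj} Fujino O., Notes on the weak positivity theorems. Adv.
Stud. Pure Math. {\bf 74} (2017).

\bibitem{FH} Fujino O., Hashizume K., Adjunction and inversion of
adjunction. Nagoya Math. J. {\bf 249} (2023); arXiv:2105.14531.

\bibitem{FM} Fujino O., Mori S., A canonical bundle formula. J.
Differential Geom. {\bf 56} (2000).

\bibitem{Fjt} Fujita K., K-stability of Fano manifolds with not
small alpha invariants. J. Inst. Math. Jussieu {\bf 18} (2019).

\bibitem{FO} Fujita K., Odaka Y., On the K-stability of Fano
varieties and anticanonical divisors. Tohoku Math. J. {\bf 70}
(2018).

\bibitem{GHS} Graber T., Harris J., Starr J., Families of rationally
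connected varieties. J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem{SGA2} Grothendieck A., Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2).
North-Holland, 1968.

\bibitem{How} Howald J., Multiplier ideals of monomial ideals.
Trans. Amer. Math. Soc. {\bf 353} (2001).

\bibitem{Kaw} Kawakita M., Inversion of adjunction on log
canonicity. Invent. Math. {\bf 167} (2007).

\bibitem{Kol} Koll\'ar J., Kodaira's canonical bundle formula and
adjunction. In: Flips for 3-folds and 4-folds, Oxford Univ. Press,
2007.

\bibitem{KM} Koll\'ar J., Mori S., Birational geometry of algebraic
varieties. Cambridge Univ. Press, 1998.

\bibitem{LXZ} Liu Y., Xu C., Zhuang Z., Finite generation for
valuations computing stability thresholds and applications to
K-stability. Ann. of Math. {\bf 196} (2022).

\bibitem{OS} Odaka Y., Sano Y., Alpha invariant and K-stability of
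$\QQ$-Fano varieties. Adv. Math. {\bf 229} (2012).

\bibitem{P02} Pukhlikov A.V., Birationally rigid Fano hypersurfaces.
Izv. Math. {\bf 66} (2002).

\bibitem{P05} Pukhlikov A.V., Birational geometry of Fano direct
products. Izv. Math. {\bf 69} (2005).

\bibitem{P15} Pukhlikov A.V., Birationally rigid Fano fibre spaces.
II. Izv. Math. {\bf 79} (2015); arXiv:1407.0687.

\bibitem{P20} Pukhlikov A.V., Rationally connected rational double
covers of primitive Fano varieties. \'Epijournal G\'eom.
Alg\'ebrique {\bf 4} (2020), Art. 18.

\bibitem{P21} Pukhlikov A.V., Remarks on Galois rational covers.
arXiv:2103.13112.

\bibitem{P23} Pukhlikov A.V., Rationally connected Galois covers of
Fano-Mori fibre spaces. arXiv:2311.11803.

\bibitem{Vie} Viehweg E., Weak positivity and the additivity of the
Kodaira dimension for certain fibre spaces. Adv. Stud. Pure Math.
{\bf 1} (1983).

\bibitem{Zha} Zhang Q., Rational connectedness of log $\QQ$-Fano
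varieties. J. Reine Angew. Math. {\bf 590} (2006).

\bibitem{Zhu} Zhuang Z., Birational superrigidity and K-stability of
Fano complete intersections of index 1. Duke Math. J. {\bf 169}
(2020).

\end{thebibliography}

\end{document}
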